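\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Modulational instability of transversely excited Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the number of components into which a weakly attractive condensate breaks up in a harmonic waveguide. We use the linearized three-dimensional Gross-Pitaevskii equation and make no ansatz for the transverse state, which may be non-Gaussian, strongly breathing and aperiodic. The instability is controlled by one number $\cS\le1$, the period-averaged interaction energy relative to that of the ground state. For every state the gain is at most $\sqrt{\cS}$ times its one-dimensional value. For $\cS\ge0.9$ we also bound the gain from below and locate the fastest growing sideband, uniformly in time. For a sudden quench from the repulsion used by Everitt \emph{et al.}, the mean square radius oscillates by more than a factor of ten, yet the number of components lies between $0.97$ and $1.01$ times the one-dimensional prediction.
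\end{abstract}

\maketitle

{\it Modulational instability} (MI) turns a smooth nonlinear wave into a train of pulses, whose spacing is set by the sideband that grows fastest~\cite{Bespalov,Benjamin}. In Bose-Einstein condensates (BECs) it can be switched on by making the interactions attractive, and it produces trains of bright solitons~\cite{Strecker,Tamura}. Everitt \emph{et al.}~\cite{Everitt} and Nguyen \emph{et al.}~\cite{Nguyen} identified the mechanism by counting the components of such trains. In Ref.~\cite{Everitt} the count is compared with $L_z\hat k/2\pi$, where $L_z$ is the length of the cloud and $\hat k$ is the fastest sideband of the nonpolynomial Schr\"odinger equation (NPSE)~\cite{Salasnich}.

The NPSE keeps the transverse profile in its local ground state. An interaction quench excites that profile, and Ref.~\cite{Everitt} left open how this affects MI. The closest results concern graded-index fibers, which obey the same equation. There, MI and its parametric satellites are known for a periodically breathing Gaussian beam~\cite{Longhi,Krupa,MasArabi,Lopez}, and multimode MI has been reduced to an eigenvalue problem for pump modes of constant power~\cite{Guasoni}. The profile left by a quench fits neither description. It changes shape on the same time scale as MI develops, so there is no eigenvalue or Floquet problem to solve.

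In this Rapid Communication, we obtain the gain and the number of components for such states from the three-dimensional Gross-Pitaevskii equation (GPE). The key step is to follow a perturbation along the direction in which the nonlinearity drives the condensate. In that moving frame the instability is a two-variable problem, up to a coupling that a conservation law keeps small.

{\em Physical setting.} We set $\hbar=m=\omega_\perp=1$ and consider an axially uniform condensate with line density $n$ and scattering length $a_s<0$. The coupling $\eps=2n|a_s|$ is taken to be small. We write the wavefunction as $\sqrt n\,[\psi(\bm r,t)+u(\bm r,t)\cos(kz+\phi)]$, with $\bm r\in\mathbb R^2$ and $\|\psi\|=1$. All norms are $L^2$ norms, and $\ip fg=\int\bar fg$. To first order in $u$ the GPE gives
\begin{align}
i\partial_t\psi&=H\psi-2\pi\eps|\psi|^2\psi,\label{eq:psi}\\
i\partial_tu&=(H+\tfrac12k^2)u-2\pi\eps\,(2|\psi|^2u+\psi^2\bar u),\label{eq:u}
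\end{align}
where $H=(-\nabla^2+r^2)/2$. The amplification $G(k,t)$ is the largest value of $\|u(t)\|/\|u(0)\|$.

Let $s=\eps t$ and $\kappa=k^2/k_0^2$, with $k_0=\sqrt{2\eps}$. At weak coupling the NPSE predicts growth as $\exp[s\sqrt{\kappa(2-\kappa)}]$. The fastest sideband is then $\kappa=1$, with unit rate, and the predicted count is
\begin{equation}
N_0=\frac{L_zk_0}{2\pi}=\frac{L_z\sqrt{n|a_s|}}{\pi a_\perp},\qquad a_\perp=\sqrt{\frac{\hbar}{m\omega_\perp}}.
\end{equation}

To define the count, we seed Eq.~\eqref{eq:u} with Gaussian white noise and record the line density for $k\le k_c$, where $k_c/k_0\ge2$ is fixed and $k_c\le1$. The density modulation is a stationary Gaussian process with spectrum
\begin{equation}
P(k)\propto\sup_{\|u(0)\|=1}|\re\ip{\psi(t)}{u(t)}|^2 .
\end{equation}
Let $N$ be the number of times it crosses zero upward in a length $L_z$, that is, the number of components of the binarized profile. Rice's formula~\cite{Rice} gives
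\begin{equation}
\langle N\rangle=\frac{L_z}{2\pi}\left[\frac{\int k^2P\,dk}{\int P\,dk}\right]^{1/2}.\label{eq:rice}
\end{equation}

The parameters of Ref.~\cite{Everitt} are $3\times10^4$ atoms of $^{85}$Rb, trap frequencies of 70 and 7~Hz, and an initial scattering length $a_i=300a_0$. They correspond to a peak value $na_i\approx10$, and to $\eps\approx0.07$ at $a_s=-1.15a_0$. After a sudden quench from $na_i=10$, the mean square radius oscillates by more than a factor of ten (Supplemental Material, Sec.~III). Such a state is far outside the NPSE ansatz.

{\em Theoretical approach.} We characterize the transverse state by its oscillator energy $\cE=\ip\psi{H\psi}$ and by
\begin{equation}
\cS=2\int_0^\pi dt\int d^2r\,|e^{-itH}\psi|^4 .
\end{equation}
This is the functional of the sharp Strichartz inequality. It satisfies $\cS\le1$, with equality only for isotropic Gaussians of any width, chirp, center and momentum~\cite{Foschi,HZ}. Our main result concerns the exact Eqs.~\eqref{eq:psi} and~\eqref{eq:u}.

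\medskip
\noindent{\bf Theorem.} {\it Suppose that $\cS\le\cS_2\le1$ and $\cE\le\cE_2$ along $\psi(t)$ for $0\le t<t_1\le\infty$. The following statements hold on that interval.

(i) There is an absolute constant $C$ such that, for small $\eps$ and all $k$,
\[
G\le C\exp[(\sqrt{\cS_2}+C\eps)s].
\]
For $k>1$, one may replace $\cS_2$ by $\cS_2-3/(1+\cE_2)^2$.

Suppose also that $\cS\ge1-d$ on the interval, with $0<d\le0.1$, and define
\begin{equation}
\begin{aligned}
\sigma_-&=1-d-8d^3,&\sigma_+&=\sqrt{\cS_2}+\tfrac52d^2,\\
\kappa_-&=1-d-5d^2,&\kappa_+&=\sqrt{\cS_2}+8d^2.
\end{aligned}
\end{equation}
There are $\eps_0,c,C>0$, depending only on $d$, such that for $\eps\le\eps_0$:

(ii) For $\frac12\le\kappa\le\frac32$,
\[
C^{-1}e^{s\sqrt{\kappa(2\sigma_--\kappa)}}\le G\le Ce^{s\sqrt{\kappa(2\sigma_+-\kappa)}}.
\]

(iii) Let $G_*$ be the maximum of $G$ over $\kappa_-\le\kappa\le\kappa_+$. Let $\Delta$ be the distance from $\kappa$ to that window, capped at $1$. Then $G\le Ce^{-c\Delta^2s}G_*$ for all $k\le1$.

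(iv) The mean number of components obeys
\begin{equation}
\sqrt{\kappa_-}-o(1)\le\langle N\rangle/N_0\le\sqrt{\kappa_+}+o(1),
\end{equation}
where $o(1)\to0$ as $s\to\infty$, uniformly in $\eps$.}
\medskip

We first prove the theorem, and then verify its hypotheses for all times after a quench.

The starting point is to average over the fast transverse motion. For two atoms, let $|\nu\rangle$, $\nu=0,1,\dots$, be the oscillator states of zero angular momentum in the relative coordinate $(\bm r_1-\bm r_2)/\sqrt2$. They have energies $2\nu+1$ and the common value $\pi^{-1/2}$ at the origin, where all other states vanish. With $H_{12}=H_1+H_2$, it follows for integer $j\ge0$ that
\begin{multline}
\frac1\pi\int_0^\pi e^{2ijt}e^{itH_{12}}\,2\pi\delta^{(2)}(\bm r_1-\bm r_2)\,e^{-itH_{12}}dt\\
=\sum_\nu|\nu\rangle\langle\nu+j|\equiv\Pi_j .
\end{multline}
In particular $\Pi_0$ is a projector, as found in Ref.~\cite{HZ}. Define a Hermitian operator $A$ and symmetric kernels $B_j$ by
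\[
\ip f{Ag}=\ip{f\otimes\psi}{\Pi_0\,g\otimes\psi},\qquad B_j=\Pi_j\,\psi\otimes\psi .
\]
Kernels act as integral operators, and their norm is the Hilbert-Schmidt norm. Thus $\|B_0\|^2=\cS$. Write $k^2/2=j+\eps\kappa$, where $j=0$ for $k\le1$ and $j$ is the nearest positive integer otherwise. The averaged equations are
\begin{equation}
\dot\psi=iA\psi,\qquad \dot u=-i\kappa u+2iAu+iB_j\bar u,\label{eq:av}
\end{equation}
where the dot is $d/ds$. The first is the continuous resonant equation, which conserves $\|\psi\|$, $\cS$ and $\cE$~\cite{FGH,GHT}. Its role in waveguides is known~\cite{BCM,HT}. We need the following uniform error bound, proved in the Supplemental Material, Sec.~I.

\medskip
\noindent{\bf Lemma 1.} {\it Let $(\tilde\psi,\tilde u)$ solve Eq.~\eqref{eq:av} with the same initial data as $(\psi,u)$. For $|s|\le T$,
\[
\|\psi-e^{-itH}\tilde\psi\|+\frac{\|u-e^{-it(H+j)}\tilde u\|}{\|u(0)\|}\le C_T\,\eps,
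\]
where $C_T$ is independent of $k$ and of the data.}
\medskip

The theorem is trivial for $s<1$. For longer times we cut $[0,s]$ into \emph{blocks} of length between 1 and 2, and restart Eq.~\eqref{eq:av} from the exact state on each block. Since $d\|u\|/ds\le\|B_j\|\|u\|$ in Eq.~\eqref{eq:av}, and $\|B_j\|^2\le\cS$, the first claim of (i) follows. The second follows from $\|B_j\|^2\le\cS-3/(1+\cE)^2$ for $j\ge1$ (Supplemental Material, Sec.~II).

From now on $j=0$ and $B=B_0$. The nonlinearity drives the condensate along $\tau=A\psi=B\bar\psi$. We decompose everything with respect to $v=\tau/\|\tau\|$:
\begin{align}
u&=(p+iq)v+w,\qquad \psi=(v+\eta)/\sqrt{1+x^2},\nonumber\\
B&=b\,v\otimes v+v\otimes\xi+\xi\otimes v+B'.
\end{align}
Here $w$, $\eta$, $\xi$ and both arguments of $B'$ are orthogonal to $v$. We write $x=\|\eta\|$, $y=\|B'\|$ and $b=b_1+ib_2$. The form of $\psi$ is allowed because $\ip\psi\tau=\cS>0$, which also gives $\|\tau\|=\cS\sqrt{1+x^2}$.

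Differentiating $\tau$ gives $\dot\tau=2iA\tau-iB\bar\tau$. Hence $d\ln\|\tau\|/ds=b_2$ and $\dot v=2iAv-iB\bar v-b_2v$. When this is combined with Eq.~\eqref{eq:av}, the operator $A$ cancels and we find
\begin{align}
\dot p&=\kappa q-b_2p,\label{eq:p}\\
\dot q&=(2b_1-\kappa)p+b_2q+2\re\ip\xi w,\label{eq:q}\\
\tfrac12\tfrac{d}{ds}\|w\|^2&=\re\ip w{iB'\bar w}+2p\im\ip\xi w.\label{eq:w}
\end{align}
For $b=1$ and $\xi=0$, the first two equations are those of one-dimensional MI.

The coefficients depend on time in an unknown way, but $\cS$ constrains them. The norm of $B$ and the two components of $B\bar\psi=\|\tau\|v$ give
\begin{gather}
\cS=|b|^2+2\|\xi\|^2+y^2,\label{eq:norm}\\
\xi=-B'\bar\eta,\qquad b=\cS(1+x^2)+\ip\eta{B'\bar\eta}.\label{eq:b}
\end{gather}
Let $\delta=1-\cS\le d$. Since $\|B\bar v\|\ge|\ip\psi{B\bar v}|=\|\tau\|$, Eq.~\eqref{eq:norm} implies $y^2\le\cS-\|\tau\|^2$. Therefore $y^2\le\cS\delta\le\cS^2/9$ and $1+x^2\le1/\cS$. Equation~\eqref{eq:b} now gives $b_1\ge\cS(1+\frac23x^2)$, and Eq.~\eqref{eq:norm} then gives $\frac43\cS^2x^2+y^2\le\cS\delta$. Together these imply
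\begin{equation}
\begin{gathered}
\cS\le b_1\le\sqrt\cS-\tfrac12y^2,\qquad x^2\le\tfrac56d,\\
\|\xi\|\le xy\le\tfrac{\sqrt3}4d,\qquad y+|b_2|\le y(1+x^2)\le\tfrac13 .
\end{gathered}\label{eq:bounds}
\end{equation}
The coupling $\xi$ is thus of order $d$, although the state differs from a Gaussian at order $\sqrt d$.

We now use an invariant cone, a standard tool for time-dependent linear systems~\cite{Wojtkowski}. For $\frac12\le\kappa\le\frac32$, set $h=q/p$ and $W=\|w\|/p$, and define the cone by
\begin{equation}
p>0,\qquad h_-\le h\le h_+,\qquad W\le3d,
\end{equation}
where $h_\pm^2=2\sigma_\pm/\kappa-1$. Because $\sigma_-\ge0.892$ and $\sigma_+\le1.025$, we have $\kappa h_->0.65$ and $h_+^2\le3.1$. Equations~\eqref{eq:p} and~\eqref{eq:q} give
\[
\dot h=2\Sigma-\kappa(1+h^2),\quad \Sigma=b_1+b_2h+\re\ip\xi w/p .
\]
Inside the cone $\sqrt{1+h^2}<2.025$. Using Eqs.~\eqref{eq:b} and~\eqref{eq:bounds}, and optimizing over $x$ in the first bound and over $y$ in the second,
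\begin{align*}
\Sigma&\ge\cS+(\cS-2.025y)x^2-3dxy\\
&\ge\cS-9d^2y^2/(1.3\,\cS)\ge\sigma_-+d^3,\\
\Sigma&\le\sqrt\cS-\tfrac12y^2+\sqrt{3.1}\,x^2y+3dxy\\
&\le\sqrt\cS+1.55x^4+1.3d^2\le\sigma_+-0.1d^2.
\end{align*}
Also, by Eq.~\eqref{eq:w},
\[
\dot W\le(y+b_2-\kappa h)W+2\|\xi\|\le-0.31W+0.87d .
\]
Each of the distances $D=h-h_-$, $h_+-h$ and $3d-W$ therefore obeys $\dot D\ge c-CD$. After slow time $s\le2$, all three are at least $c's$, with $c'>0$ depending only on $d$.

This margin carries the result over to the exact dynamics. The quantities $p$, $q$ and $\|w\|$ are Lipschitz functions of $(\psi,u)$, and they are unchanged when $e^{-itH}$ acts on both. For small $\eps$, the margin at the end of a block exceeds the error in Lemma~1. By induction, an exact solution that starts in the cone lies in it for all $s\ge1$, and within $O(\eps)$ of it before. On each block,
\[
\frac{d}{ds}\ln(\|\tau\|p)=\kappa h,
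\]
and the margin again absorbs the error. Up to constant factors, $p(t)/p(0)$ thus lies between $e^{\kappa h_-s}$ and $e^{\kappa h_+s}$. The same estimates show that the mirror cone, with $-h_+\le h\le-h_-$, is invariant backward in time.

To compare sidebands, let $u$ start in the cone at $\kappa$. Let $u'$ solve Eq.~\eqref{eq:u} at $\kappa'\in[\frac12,\frac32]$ and end in the mirror cone at time $t$. Equation~\eqref{eq:u} gives the exact identity
\begin{equation}
\frac d{ds}\im\ip{u'}u=(\kappa'-\kappa)\re\ip{u'}u.\label{eq:wr}
\end{equation}
With $h'=-q'/p'$, the ratio of the real to the imaginary part is
\begin{equation}
R=\frac{1-hh'+\theta_1}{h+h'+\theta_2},\qquad|\theta_{1,2}|\le9d^2.
\end{equation}
The denominator equals $\im\ip{u'}u/(pp')$ and lies between $0.7$ and $3.7$.

First take $\kappa'=\kappa$. Then $\im\ip{u'}u$ is constant, so $p(t)/p(0)\asymp p'(0)/p'(t)$, where $\asymp$ means equality up to factors that depend only on $d$. All solutions in the cone therefore grow by comparable factors. The cone contains a ball, and $\|u\|\asymp p$ inside it, so this common factor is $\asymp G$. This proves (ii).

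For general $\kappa'$, integrating Eq.~\eqref{eq:wr} gives
\begin{equation}
\frac{G(\kappa)}{G(\kappa')}\asymp\exp\Big[(\kappa'-\kappa)\int_0^sR\,ds'\Big].\label{eq:ratio}
\end{equation}
The first and last units of slow time contribute only a bounded factor. The window was chosen so that
\[
\kappa_-(1+\tfrac92d^2)\le\sigma_-,\qquad\kappa_+(1-\tfrac92d^2)\ge\sigma_+ .
\]
Equivalently, $h_-(\kappa_-)^2\ge1+9d^2$ and $h_+(\kappa_+)^2\le1-9d^2$. Both $h_\pm$ decrease with $\kappa$ at a rate bounded away from zero. Hence $R\le-c\Delta$ when $\kappa<\kappa'=\kappa_-$, and $R\ge c\Delta$ when $\kappa>\kappa'=\kappa_+$. This proves (iii) for $\frac12\le\kappa\le\frac32$. For the other $k\le1$ we have $G\le Ce^{0.88s}$ (Supplemental Material, Sec.~II). Part (ii) at $\kappa=\sigma_-$ gives $G_*\ge C^{-1}e^{0.892s}$, which completes (iii).

For the count, note that $P\le CG^2$ for all $k$. In the cone,
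\[
\re\ip\psi u=\frac{p+\re\ip\eta w}{\sqrt{1+x^2}}\asymp p,
\]
so $P\asymp G^2$ for $\frac12\le\kappa\le\frac32$. Since $R$ is bounded, Eq.~\eqref{eq:ratio} shows that $G\asymp G_*$ on a $\kappa$ interval of length $1/s$. By (iii), the sidebands with $\Delta\ge\Delta_0$ then carry a relative weight $O(se^{-2c\Delta_0^2s})$ in Eq.~\eqref{eq:rice}, for any $\Delta_0>0$. This gives (iv) and completes the proof. $\square$

The hypotheses are easy to meet. For any state, Lemma~1 shows that $\cS$ stays within $C_T\eps$ of its initial value for $s\le T$. For radial states it can be controlled for all times through the beam quality factor $M^2$~\cite{Siegman}, defined by
\[
M^4=\langle r^2\rangle\|\nabla\psi\|^2-J^2,\qquad J=\im\ip\psi{\bm r\cdot\nabla\psi}.
\]

\medskip
\noindent{\bf Lemma 2.} {\it A radial state obeys $1-\cS\le(M^4-1)/16$. Under Eq.~\eqref{eq:psi}, $M^4$ and $\cE$ never exceed their initial values by more than a factor $1+C\eps$. The repulsive ground state with $\lambda=na_i\ge0$ has
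\[
M^4\le\frac32+\frac\lambda{45},\qquad\cE\le\frac{3/2+41\lambda/45}{\sqrt{3/2+9\lambda/5}}.
\]}

The proof is in the Supplemental Material, Sec.~III. For a sudden quench the theorem therefore holds with $t_1=\infty$, $\cS_2=1$, and any $d\le0.1$ that exceeds $1/32+\lambda/720$. Table~\ref{tab} lists the consequences. For $\lambda\le25$ the parametric satellites at $k>1$ are provably slower than MI, so the window contains the fastest sideband of the whole spectrum.

\begin{table}
\caption{Bounds for a sudden quench from the repulsive ground state to sufficiently weak attraction. Growth rates are in units of $\eps\omega_\perp$. The last column is the range allowed by part (iv) at large gain.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$na_i$&$d$&Fastest MI rate&Rate at $k>1$&$\langle N\rangle/N_0$\\\hline
$\le10$&0.046&$\ge0.953$&$\le0.861$&0.97--1.01\\
$\le25$&0.066&$\ge0.931$&$\le0.926$&0.95--1.02\\
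$\le49$&0.100&$\ge0.892$&$\le0.956$&0.92--1.04
\end{tabular}
\end{ruledtabular}
\end{table}

{\em Discussion.} The theorem explains why a one-dimensional count can succeed after a quench that violates its assumptions. At weak coupling, a transverse excitation matters through its shape rather than its amplitude. Gaussian breathing leaves $\cS=1$ and does not move the MI band, in agreement with the fiber results~\cite{Longhi,MasArabi}. Any other state has a strictly smaller maximal gain. For a small deficit $\delta=1-\cS$, the peak gain and $\hat k^2$ are both reduced by a fraction between $\delta/2$ and $\delta$, up to $O(\delta^2)$. The number of components drops by between $\delta/4$ and $\delta/2$. A repulsive ground state is wide but nearly Gaussian in this sense, so the correction is a few percent at most.

The result has limits. We have not computed $\eps_0$, so we have not proved that the experimental value $\eps\approx0.07$ lies below it. Nor do we resolve corrections of order $\eps$, which the NPSE approximates for the unexcited state. Like the analytic estimate of Ref.~\cite{Everitt}, our count refers to the linear stage of a uniform cloud, without axial potential or losses. For $\cS<0.9$ only the upper bounds (i) are established.

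In summary, we have extended the fastest-sideband law from the NPSE to the three-dimensional GPE with a time-dependent transverse state, and have given it explicit error bounds. The same equations describe graded-index fibers with anomalous dispersion, where the theorem covers every radial beam with $M^2\le1.6$. Shaping the transverse profile before a quench, at fixed line density, would test the predicted dependence on $\cS$.

\section*{Supplemental Material}

{\em I. Proof of Lemma 1.} Define
\[
\mathcal T_t(f,g,h)=2\pi e^{itH}\big[(e^{-itH}f)\,\overline{(e^{-itH}g)}\,(e^{-itH}h)\big].
\]
This has period $\pi$ in $t$, because $e^{-i\pi H}$ is minus the parity operator. H\"older's inequality and $\cS\le1$ give, for any bounded $\chi(t)$,
\begin{equation}
\Big\|\int_0^\pi\!\chi\,\mathcal T_t(f,g,h)\,dt\Big\|\le\pi\sup|\chi|\,\|f\|\|g\|\|h\|.\label{eq:tri}
\end{equation}
We also use the Strichartz estimate for the oscillator~\cite{Carles}: on $[0,\pi]\times\mathbb R^2$, the map $F\mapsto\int_0^te^{-i(t-t')H}F(t')dt'$ is bounded from $L^{4/3}$ to $L^4\cap L_t^\infty L^2$. For small $\eps$, contraction in the latter space and conservation of $\|\psi\|$ give global solutions. Over one period they differ from the $\eps=0$ solutions by $O(\eps)$ in that space. The constants are independent of $k$, which enters only through a phase.

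Take $\|u(0)\|=1$. Let $\varphi_l$ and $U_l$ be the values of $e^{itH}\psi$ and $e^{it(H+k^2/2)}u$ at $t=l\pi$, and put $\vartheta=k^2/2-j$, so that $|\vartheta|\le\frac12$. One more iteration of Duhamel's formula gives, up to $O(\eps^2)$,
\begin{align*}
\varphi_{l+1}-\varphi_l&=i\pi\eps A\varphi_l,\\
U_{l+1}-U_l&=2i\pi\eps AU_l\\
&\quad+i\eps e^{2\pi i\vartheta l}\!\int_0^\pi\! e^{2i(j+\vartheta)t}\mathcal T_t(\varphi_l,U_l,\varphi_l)dt,
\end{align*}
with $A$ evaluated at $\varphi_l$. The first line is the Euler scheme for $\tilde\psi$. Hence $\varphi_l=\tilde\psi_l+O(\eps)$ for $l\pi\eps\le T$, and we may replace $\varphi_l$ by $\tilde\psi_l$ in the second line.

The function $V=e^{i\kappa s}\tilde u$ obeys $\dot V=2iAV+ie^{2i\kappa s}B_j\bar V$. Its values $V_l$ therefore satisfy the same recursion as $U_l$, with $e^{2i\vartheta t}$ replaced by its mean $\mu$ over $[0,\pi]$. The difference $U_l-V_l$ is driven by $i\eps e^{2\pi i\vartheta l}Z_l+O(\eps^2)$, where
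\[
Z_l=\int_0^\pi(e^{2i\vartheta t}-\mu)\,e^{2ijt}\,\mathcal T_t(\tilde\psi_l,V_l,\tilde\psi_l)\,dt .
\]
This vanishes if $\vartheta=0$. Otherwise, Eq.~\eqref{eq:tri} gives $Z_l=O(\vartheta)$ and $Z_{l+1}-Z_l=O(\eps\vartheta)$, while partial sums of $e^{2\pi i\vartheta l}$ are at most $1/(2|\vartheta|)$. Summation by parts shows that the accumulated drive is $O(\eps)$. Gronwall's inequality gives $U_l-V_l=O(\eps)$. All these functions change by $O(\eps)$ within a period, and negative times are treated in the same way. $\square$

{\em II. Sidebands outside the central band.} For $j=0$ and $\alpha>0$, let $\mathcal V=\alpha p^2+q^2/\alpha+\|w\|^2$. Equations~\eqref{eq:p}--\eqref{eq:w} give $\dot{\mathcal V}\le2\Lambda\mathcal V$, where $\Lambda$ is the largest eigenvalue of
\[
\begin{pmatrix}\sqrt{\beta^2+b_2^2}&\|\xi\|/\sqrt\alpha\\ \|\xi\|/\sqrt\alpha&y\end{pmatrix},\quad
\beta=\frac12\Big|\alpha\kappa+\frac{2b_1-\kappa}\alpha\Big|.
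\]
Bounding $\Lambda$ by the Frobenius norm and using Eq.~\eqref{eq:norm},
\[
\Lambda^2\le\cS+\beta^2-b_1^2+2\|\xi\|^2(\alpha^{-1}-1).
\]
For $\alpha\ge1/\sqrt3$ the last term is below $0.003$. Recall that $0.9\le\cS\le b_1\le1$. There are three cases.

For $\kappa\le\frac12$, take $\alpha=\sqrt3$. Then $\beta=(b_1+\kappa)/\sqrt3$ and $\Lambda^2\le b_1+(b_1+\frac12)^2/3-b_1^2\le\frac34$.

For $\frac32\le\kappa\le3$, take $\alpha=1/\sqrt3$. Then $\beta\le\sqrt3\,(b_1-\frac12)$, so $\beta^2-b_1^2\le-\frac14$ and $\Lambda^2\le0.753$.

For $\kappa\ge3$, take $\alpha^2=1-2/\kappa$. Then $\beta=(1-b_1)/\alpha<0.18$ and $\Lambda^2<0.23$.

In every case $\Lambda<0.87$ and $\mathcal V\asymp\|u\|^2$. Applying Lemma~1 block by block gives $G\le Ce^{0.88s}$ for small $\eps$.

For $j\ge1$, the definition of $\Pi_j$ gives $\|B_j\|^2\le\cS-w_0$, where $w_0$ is the weight of the relative ground state in $\psi\otimes\psi$. Let $|\zeta\rangle$, $\zeta\in\mathbb C^2$, be the oscillator coherent states. Put $Q=|\langle\zeta|\psi\rangle|^2$, and integrate with the measure $d^4\zeta/\pi^2$. The product $|\zeta\rangle|\zeta\rangle$ is the relative ground state times the center-of-mass coherent state $|\sqrt2\zeta\rangle$, so $w_0=4\int Q^2$. Also $\int Q=1$ and $\int|\zeta|^2Q=1+\cE\equiv X$. The Cauchy-Schwarz inequality gives
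\[
X^2\le\Big[\int Q\,(2X-|\zeta|^2)_+\Big]^2\le\frac43X^4\int Q^2 .
\]
Hence $w_0\ge3/(1+\cE)^2$. $\square$

{\em III. Proof of Lemma 2.} The deficit $1-\cS$ is the probability that the relative angular momentum
\[
\ell=-\tfrac i2(\bm r_1-\bm r_2)\times(\nabla_1-\nabla_2)
\]
is nonzero in the state $\psi\otimes\psi$. By Bose symmetry $\ell$ takes only even values, so $1-\cS\le\langle\ell^2\rangle/4$. For a radial state,
\[
|\ell\,\psi\otimes\psi|=\tfrac12|\sin\gamma|\,\big|r_1\psi(r_1)\psi'(r_2)-r_2\psi'(r_1)\psi(r_2)\big|,
\]
where $\gamma$ is the angle between $\bm r_1$ and $\bm r_2$ and the prime is the radial derivative. Since $\ip\psi{r\psi'}=-1+iJ$, squaring and integrating gives $\langle\ell^2\rangle=(M^4-1)/4$. This proves the first claim.

Next let $I=\langle r^2\rangle$, $K=\|\nabla\psi\|^2/2$ and $E_a=-\pi\eps\int|\psi|^4$. Equation~\eqref{eq:psi} conserves $K+I/2+E_a$, and it obeys the virial relations $dI/dt=2J$ and $dJ/dt=2(K+E_a)-I$. It therefore conserves $M^4+2IE_a$, the Casimir invariant of the Pitaevskii-Rosch symmetry~\cite{PR}. Apply the inequality $\int|f|^4\le C\|f\|^2\|\nabla f\|^2$ to $f=\psi$ and to $f=\psi e^{-iJr^2/2I}$. This gives $|E_a|\le C\eps\cE$ and $I|E_a|\le C\eps M^4$, which with the two conservation laws prove the second claim.

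The repulsive ground state is radial and real. It minimizes $E=K+I/2+E_r$, where $E_r=2\pi\lambda\int|\psi|^4$. Stationarity under dilation gives $K+E_r=I/2$. Hence
\begin{equation}
E=I,\qquad E^2=M^4+2IE_r .\label{eq:E}
\end{equation}
The Cauchy-Schwarz inequality gives
\[
4I^2\le\Big[\int|\psi|^2(3I-r^2)_+\Big]^2\le9\pi I^3\int|\psi|^4,
\]
so $2IE_r\ge16\lambda/9$. The trial state $\sqrt{3/\pi}\,(1-r^2)_+$ has $K=3$, $I=1/4$ and $E_r=18\lambda/5$. After optimal dilation it gives $E^2\le3/2+9\lambda/5$. Equation~\eqref{eq:E} then yields $M^4\le3/2+\lambda/45$ and $\cE=E-E_r\le E-8\lambda/(9E)$. Inserting the bound on $E$ gives the stated bound on $\cE$, which increases with $\lambda$. $\square$

Finally, $M^4\ge1$, so at $\lambda=10$ Eq.~\eqref{eq:E} gives an initial mean square radius $I\ge13/3$. At $t=\pi/2$ the oscillator has exchanged position and momentum. The mean square radius is then $M^4/I<0.40$, up to a correction that vanishes with $\eps$. This is the oscillation quoted in the main text.

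\end{document}
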